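\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\sC}{\mathscr{C}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Gr}{Gr}
\title[Characteristic rings]{Characteristic rings of holomorphic parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Chern classes of the vector bundles associated to a holomorphic parabolic geometry generate a subring of Dolbeault cohomology.
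By work of McKay, this ring is a quotient of the cohomology ring of the model flag variety.
We determine which quotients occur: they are exactly the cohomology rings of the unions of Schubert varieties.
The manifold need not be compact or K\"ahler, and the geometry need not be flat, regular or normal.
Each of these rings occurs on a compact manifold, if we allow the model to be multiplied by a projective line.
We also treat classes with values in vector bundles, and geometries with poles.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A holomorphic Cartan geometry forces equations on the Chern classes of the manifold which carries it.
McKay \cite{McKay:2011,McKay:2022} showed how to read off such equations from the model; he later treated $G$-structures \cite{McKay:III}, and found further constraints for bracket closed parabolic geometries on compact manifolds \cite{McKay:2025}.
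For an arbitrary geometry modelled on a flag variety $X$, the outcome is that the characteristic ring is some quotient of $H^*(X,\CC)$.
But a manifold can satisfy more equations than its model does, and $H^*(X,\CC)$ usually has continuous families of graded ideals.

We find the complete set of equations.
We prove in Theorem~\ref{thm:main} that \emph{every holomorphic parabolic geometry, on any complex manifold $M$, singles out a union $Y$ of Schubert varieties in its model, so that a relation among Chern classes of associated bundles holds in the Dolbeault cohomology of $M$ if and only if it holds on $Y$, and that every nonempty union of Schubert varieties occurs.}
So each model allows only finitely many characteristic rings, and any one relation forces the vanishing of every Schubert class which appears in it.
If $Y$ is disjoint from one of its translates, it occurs on a compact manifold (Theorem~\ref{thm:compact}).
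Along the way we prove that, for any model with reductive symmetry group, every relation among Atiyah classes in the cohomology of the model passes to $M$, with no need for the Langlands decomposition of \cite{McKay:2022} (Theorem~\ref{thm:transfer}).

Our method is to let the curved Casimir operator of \v{C}ap and Sou\v{c}ek \cite{Cap/Soucek} act on sheaf cohomology, where it kills all characteristic classes.
Its use to split natural bundles is due to them, and such splittings go back to the Bernstein--Gelfand--Gelfand sequences \cite{Calderbank/Diemer,CSS}.
On the flag variety itself, the link between Lie algebra homology and Schubert classes is due to Kostant \cite{Kostant:1963}; Robles \cite{Robles} describes the characteristic cohomology of the infinitesimal period relation in similar terms.

\section{Holomorphic Cartan geometries}
\subsection{Notation}
Modules, bundles and sections are holomorphic, modules have finite dimension, and the manifolds called $M$ and $X$ are connected.
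If $E\to M$ is a principal right $H$-bundle and $V$ is an $H$-module, $\vb V$ stands both for $E\times^H V$ and for its sheaf of sections.
A section is a $V$-valued function $f$ on $E$ with $f(eh)=h^{-1}f(e)$.
Unless we say otherwise, Chern classes lie in Dolbeault cohomology $H^{p,q}(M)=H^q(M,\Omega^p)$.

\subsection{Cartan geometries}
Let $H$ be a closed complex subgroup of a complex Lie group $G$, and let $X=G/H$.
An \emph{$(X,G)$-geometry} on $M$ is a principal $H$-bundle $E\to M$ with a $\fg$-valued holomorphic $1$-form $\omega$ which is an isomorphism on each tangent space of $E$, returns the generators of the $H$-action, and satisfies $r_h^*\omega=\Ad_h^{-1}\omega$.
The Maurer--Cartan form on $G\to X$ gives the \emph{flat} geometry on $X$, on its open subsets, and on their quotients.

For $v\in\fg$, let $v_E$ be the vector field with $\omega(v_E)=v$.
For $h\in H$, $u\in\fh$, $v\in\fg$ and any section $f$ of an associated bundle,
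\begin{equation}\label{eq:fields}
r_{h*}v_E=(\Ad_h^{-1}v)_E,\qquad [u_E,v_E]=[u,v]_E,\qquad u_Ef=-u\cdot f.
\end{equation}
These vector fields identify the sequence of bundles associated to
\begin{equation}\label{eq:sequence}
0\to\fh\to\fg\to\fg/\fh\to0
\end{equation}
with the Atiyah sequence $0\to\ad_E\to TE/H\to TM\to0$, whose extension class is the Atiyah class of $E$ \cite{Atiyah}.
Following McKay, the \emph{characteristic ring} of the geometry is the subalgebra of $\bigoplus_pH^{p,p}(M)$ generated by the Chern classes of all of the bundles $\vb V$.

\subsection{Flag varieties}
The geometry is \emph{parabolic} if $(X,G)$ is a \emph{flag variety}: $G$ is connected and semisimple and $H=P$ is parabolic.
Pick a maximal torus and a Borel subgroup $T\subset B\subseteq P$, with opposite Borel subgroup $B^-$.
Write $P=G_0\ltimes G_+$ with $T\subseteq G_0$, and $\fg=\fg_-\oplus\fg_0\oplus\fg_+$.
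The Killing form identifies $(\fg/\fp)^*$ with $\fg_+$, so $\Omega^p$ is associated to the $P$-module
\[
\Lambda^p:=\Lambda^p\fg_+.
\]

Let $W^P$ be the set of shortest representatives of the cosets $wW_P$ in the Weyl group.
Each $w\in W^P$ gives a point $x_w=wP$, a \emph{Schubert variety} $X_w=\overline{Bx_w}$ of dimension $\ell(w)$, and an opposite Schubert variety $X^w=\overline{B^-x_w}$ of codimension $\ell(w)$.
The \emph{Schubert class} $\sigma_w$ is the class of $X^w$.
We write $w\le v$ if $X_w\subseteq X_v$, or equivalently if $X^v\subseteq X^w$.
We use three classical facts \cite{BGG,Brion}.
\begin{itemize}
\item[(S1)]
$H^{p,q}(X)=0$ for $p\ne q$.
The $\sigma_w$ with $\ell(w)=p$ form a basis of $H^{p,p}(X)=H^{2p}(X,\CC)$, dual to the $X_v$ with $\ell(v)=p$.
\item[(S2)]
$X_v$ meets $X^w$ if and only if $w\le v$, and the intersection then has dimension $\ell(v)-\ell(w)$.
So if $w\le v$ and $L$ is ample, for instance anticanonical, then
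\[
\int_{X_v}\sigma_w\,c_1(L)^{\ell(v)-\ell(w)}>0.
\]
\item[(S3)]
The Chern classes of homogeneous vector bundles generate $H^*(X,\CC)$.
\end{itemize}

\subsection{Schubert unions}
A \emph{Schubert union} is a nonempty union $Y\subseteq X$ of Schubert varieties $X_w$.
It is determined by $W_Y:=\{w:X_w\subseteq Y\}$, which can be any nonempty subset of $W^P$ closed under passing to smaller elements.
Since $Y$ is paved by the affine spaces $Bx_w$, $w\in W_Y$, their closures give a basis of its homology.
So the restriction $H^*(X,\CC)\to H^*(Y,\CC)$ is onto, with kernel spanned by the $\sigma_w$ for $w\notin W_Y$.
Let
\[
Y':=\bigcup_{w\notin W_Y}X^w,\qquad U_Y:=X-Y'=\bigcup_{w\in W_Y}B^-x_w.
\]
By (S2), $U_Y$ is a Zariski open neighbourhood of $Y$.

\section{Characteristic classes}
\subsection{Group cochains}
We need the usual passage from holomorphic group cohomology \cite{Hochschild/Mostow} to sheaf cohomology, in a form on which differential operators can act.
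Let $E\to M$ be a principal $H$-bundle and $V$ an $H$-module.
Let $\sC^q(V)$ be the sheaf on $M$ whose sections over $U$ are the holomorphic maps $F\colon E|_U\times H^{q+1}\to V$ with
\begin{equation}\label{eq:equivariance}
F(eh^{-1},hh_0,\dots,hh_q)=hF(e,h_0,\dots,h_q)\quad\text{for all }h\in H.
\end{equation}
Define
\[
\delta F(e,h_0,\dots,h_{q+1})=\sum_i(-1)^iF(e,h_0,\dots,\hat h_i,\dots,h_{q+1}).
\]
The sections of $\sC^0(V)$ which are independent of $h_0$ are the sections of $\vb V$.

\begin{lemma}
The complex $\sC^\bullet(V)$ is a resolution of $\vb V$.
\end{lemma}
\begin{proof}
Restriction to a section of $E$ over $U$ identifies the maps $F$ with arbitrary holomorphic maps $U\times H^{q+1}\to V$.
Setting $h_0=1$ is then a contracting homotopy of the augmented complex.
\end{proof}

As for any resolution, each global cocycle determines a class in $H^q(M,\vb V)$, and this construction commutes with all morphisms of resolutions, including those which are only $\CC$-linear.

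A \emph{group cochain} is a global section $F$ which is independent of $e$.
The group cochains form a complex which depends only on $H$ and $V$; call its cohomology $H^q(H,V)$.
We obtain the \emph{characteristic map}
\[
\alpha\in H^q(H,V)\mapsto\alpha(M)\in H^q(M,\vb V).
\]
A group cochain can be prescribed freely along $h_0=1$, so short exact sequences of modules give long exact sequences in $H^*(H,\cdot)$.
The cup product of group cochains is $F(h_0,\dots,h_q)\otimes F'(h_q,\dots,h_{q+r})$.

\begin{lemma}\label{lemma:natural}
The characteristic map commutes with morphisms of modules, cup products, connecting homomorphisms and pullbacks of principal bundles.
\end{lemma}
\begin{proof}
Cover $M$ by open sets with sections $s_a$ of $E$.
For $e\in E_m$, define $h_a(e)\in H$ by $s_a(m)=e\,h_a(e)$, so that $h_a(eh^{-1})=h\,h_a(e)$.
The map
\[
F\mapsto F_{a_0\dots a_q}(e):=F(e,h_{a_0}(e),\dots,h_{a_q}(e))
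\]
is a morphism from $\sC^\bullet(V)$ to the \v{C}ech resolution of $\vb V$.
So if a group cocycle $F$ represents $\alpha$, then the \v{C}ech cocycle $F(h_{a_0},\dots,h_{a_q})$ represents $\alpha(M)$.
Each assertion follows from this formula.
\end{proof}

\subsection{The Atiyah class}
Tensor \eqref{eq:sequence} with $(\fg/\fh)^*$ and apply the connecting homomorphism to the identity map of $\fg/\fh$, to get
\[
a\in H^1(H,(\fg/\fh)^*\otimes\fh).
\]
By Lemma~\ref{lemma:natural}, on every $(X,G)$-geometry $a(M)$ is the Atiyah class of $E$.
The Atiyah class of $\vb V$ is its image under $\fh\to\operatorname{End}V$.
Hence any expression built from Atiyah classes of associated bundles by sums, cup products and morphisms of $H$-modules equals $\alpha(M)$, for a class $\alpha$ which does not depend on $M$.
Polynomials in Chern classes are such expressions.

\subsection{Reductive symmetry groups}
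The proof of the next theorem is a standard averaging argument; compare Bott \cite{Bott} for compact $X$.

\begin{theorem}\label{thm:transfer}
Suppose that $G$ is the complexification of a compact Lie group, $H\subseteq G$ is any closed complex subgroup, and $V$ is any $H$-module.
Then the characteristic map $H^q(H,V)\to H^q(X,\vb V)$ is injective.
So if $\alpha(X)=0$ then $\alpha(M)=0$ for every $(X,G)$-geometry on every complex manifold $M$.
If $X$ is compact, the image of this map is $H^q(X,\vb V)^G$.
\end{theorem}
\begin{proof}
The group $G$ is Stein, and so is its closed submanifold $H$.
The quotient $S_q$ of $G\times H^{q+1}$ by the $H$-action in \eqref{eq:equivariance} is biholomorphic to $G\times H^q$, so is Stein.
The projection $\pi\colon S_q\to X$ is a fiber bundle with Stein fiber $H^{q+1}$, and $\sC^q(V)=\pi_*\pi^*\vb V$.
By Cartan's Theorem B, the higher direct images of $\pi^*\vb V$ vanish, and
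\[
H^i(X,\sC^q(V))=H^i(S_q,\pi^*\vb V)=0\quad\text{for }i>0.
\]
So the global sections of $\sC^\bullet(V)$ compute $H^*(X,\vb V)$.

Let $K\subset G$ be the compact form.
The average $\int_KF(kg,h_0,\dots,h_q)\,dk$ of a global section is holomorphic in $g$ and left $K$-invariant, hence independent of $g$.
Averaging is therefore a chain map onto the group cochains, fixing each group cochain.
This proves injectivity.

If $X$ is compact, the coboundaries have finite codimension in the Fr\'echet space of cocycles, so they are closed, by the open mapping theorem.
Hence averaging a cocycle averages its cohomology class, and each invariant class contains a group cocycle.
Conversely, group cocycles are $G$-invariant.
\end{proof}

\begin{example}
Some hypothesis on $G$ is needed.
The maps $(z,t)\mapsto(z+b,ce^{sz}t)$, with $c\ne0$, form a group $G$ which acts on $X=\CC$ and on the line bundle $L=\CC\times\CC$ over it.
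Divide by the commuting maps $(z+1,t)$ and $(z+i,e^{-2\pi iz}t)$.
We get a flat geometry on an elliptic curve $M$, on which $L$ becomes a theta bundle of degree one.
So $c_1(L)$ vanishes on $X$ but not on $M$.
For general $G$, the relations of \cite{McKay:2022} have to be understood, as in its proofs, at the level of invariant forms.
\end{example}

\section{The Casimir operator}\label{section:Casimir}
From now on $(X,G)$ is a flag variety.
The connected group $G$ acts trivially on $H^*(X,\CC)$, so Theorem~\ref{thm:transfer} identifies $H^p(P,\Lambda^p)$ with $H^{2p}(X,\CC)$.
The characteristic map becomes a morphism of graded algebras
\[
H^*(X,\CC)\to\bigoplus_pH^{p,p}(M),
\]
whose image is the characteristic ring, by (S3).
This recovers the result of McKay.
Our task is to find the kernel.

\subsection{Action on cohomology}
Let $v_i$ and $v^i$ be bases of $\fg$, dual for the Killing form.
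The \emph{curved Casimir operator} \cite{Cap/Soucek} is the differential operator
\[
\Delta:=\sum_i(v_i)_E(v^i)_E
\]
on $E$.
By \eqref{eq:fields} it commutes with the $P$-action.
Applied to $V$-valued functions, it gives a $\CC$-linear endomorphism of the sheaf $\vb V$, which commutes with morphisms of $P$-modules.
So $\Delta$ acts on each $H^q(M,\vb V)$, and commutes with all maps in the long exact sequence of a short exact sequence of $P$-modules.

\begin{lemma}\label{lemma:killed}
For every $\alpha\in H^q(P,V)$, we have $\Delta\,\alpha(M)=0$.
\end{lemma}
\begin{proof}
Let $\Delta$ act on $F(e,h_0,\dots,h_q)$ in the variable $e$.
This preserves \eqref{eq:equivariance} and commutes with $\delta$, so extends $\Delta$ from $\vb V$ to the resolution $\sC^\bullet(V)$.
Group cochains do not depend on $e$, so $\Delta$ kills them.
\end{proof}

Let $\rho$ and $\rho_0$ be the half sums of the positive roots of $\fg$ and of $\fg_0$.
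On an irreducible $P$-module, $G_+$ acts trivially.
If the lowest weight is $-\lambda$, call $(\lambda,\lambda+2\rho)$ the \emph{Casimir number} of the module.

\begin{lemma}[\v{C}ap and Sou\v{c}ek \cite{Cap/Soucek} \S3.4]\label{lemma:scalar}
If $V$ is irreducible, $\Delta$ acts on $\vb V$ as multiplication by the Casimir number of $V$.
\end{lemma}
\begin{proof}
We recall the proof, to show that it needs only \eqref{eq:fields}.
Let $z_i$ be a basis of root vectors of $\fg_+$, and $y_i$ the dual basis of $\fg_-$.
By \eqref{eq:fields},
\[
\Delta=2\sum_i(y_i)_E(z_i)_E+u_E+\Delta_0,\qquad u:=\sum_i[z_i,y_i],
\]
where $\Delta_0$ is the sum over dual bases of $\fg_0$.
The first term kills sections of $\vb V$.
The element $u$ is central in $\fg_0$ and dual to $2\rho-2\rho_0$, so $u_E$ acts as $(\lambda,2\rho-2\rho_0)$.
Finally $\Delta_0$ acts as the Casimir element of $\fg_0$ does on $V$, which is by $(\lambda,\lambda+2\rho_0)$.
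\end{proof}

Say that a $P$-module is \emph{nonresonant} if none of its composition factors has Casimir number zero.

\begin{lemma}\label{lemma:nonresonant}
Let $f\colon V\to V'$ be a morphism of $P$-modules which is either injective with nonresonant cokernel or surjective with nonresonant kernel.
Then $f\colon H^q(P,V)\to H^q(P,V')$ is an isomorphism.
For every $\alpha\in H^q(P,V)$ and every $(X,G)$-geometry, $\alpha(M)=0$ if and only if $(f\alpha)(M)=0$.
\end{lemma}
\begin{proof}
Let $N$ be the nonresonant cokernel or kernel, with Casimir numbers $b_1,\dots,b_r$ along a composition series.
Let $Q(t):=\prod_j(t-b_j)$, so that $Q(0)\ne0$.
By Lemma~\ref{lemma:scalar}, $Q(\Delta)=0$ on the sheaf $\vb N$, and so on its cohomology.
By Lemma~\ref{lemma:killed}, $Q(\Delta)$ multiplies every class in the image of the characteristic map by $Q(0)$.

Applied on $X$, these two facts and Theorem~\ref{thm:transfer} give $H^*(P,N)=0$, so $f$ is an isomorphism in group cohomology.
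Now suppose that $(f\alpha)(M)=0$.
By the long exact sequence, $\alpha(M)$ lies in the image of $H^{q-1}(M,\vb N)$ in the injective case, and of $H^q(M,\vb N)$ in the surjective case.
So $0=Q(\Delta)\alpha(M)=Q(0)\alpha(M)$.
The converse holds by Lemma~\ref{lemma:natural}.
\end{proof}

\subsection{Differential forms}
The boundary operator $\partial\colon\Lambda^p\to\Lambda^{p-1}$ of the Lie algebra homology of $\fg_+$ is a morphism of $P$-modules.
Let $Z_p$ be its kernel.
For $w\in W^P$, let $V_w$ be the irreducible $P$-module of lowest weight $\rho-w^{-1}\rho$.

\begin{theorem}[Bott \cite{Bott}, Kostant \cite{Kostant:1961}]\label{thm:Kostant}
The modules $\partial\Lambda^{p+1}$ and $\Lambda^p/Z_p$ are nonresonant, and
\[
Z_p/\partial\Lambda^{p+1}\cong\bigoplus_{\ell(w)=p}V_w.
\]
If $V$ is irreducible, then $H^q(X,\vb V)^G$ has dimension one if $V\cong V_w$ for some $w$ with $\ell(w)=q$, and vanishes otherwise.
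\end{theorem}

The last sentence is part of Bott's theorem.
The rest restates Theorems 5.7 and 5.14 of \cite{Kostant:1961}; see also \cite{Cap/Slovak} \S3.3.
Indeed Kostant's Laplacian acts on each irreducible $G_0$-submodule of $\Lambda^p$ as a fixed nonzero multiple of its Casimir number.
By his Hodge decomposition, it is invertible on $\partial\Lambda^{p+1}$ and on a $G_0$-invariant complement to $Z_p$.

By Theorem~\ref{thm:transfer}, $H^{\ell(w)}(P,V_w)$ is a line; pick a generator $\xi_w$.

\begin{proposition}\label{prop:split}
There is a basis $\tau_w$, $\ell(w)=p$, of $H^{2p}(X,\CC)$ so that, for every $(X,G)$-geometry and all complex numbers $b_w$,
\[
\sum_{\ell(w)=p}b_w\tau_w(M)=0
\quad\text{if and only if}\quad
b_w\xi_w(M)=0\text{ for every }w.
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lemma:nonresonant} applies to both the inclusion and the projection in
\[
\Lambda^p\xleftarrow{\ i\ }Z_p\xrightarrow{\ j\ }\bigoplus_{\ell(w)=p}V_w.
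\]
So the classes $\tau_w:=ij^{-1}\xi_w$ form a basis of $H^p(P,\Lambda^p)$.
Let $\zeta:=j^{-1}\sum b_w\xi_w$.
By the same lemma, if one of $(i\zeta)(M)$, $\zeta(M)$, $(j\zeta)(M)$ vanishes then all three do.
The first is $\sum b_w\tau_w(M)$.
The last has components $b_w\xi_w(M)$ in the direct sum $\bigoplus H^p(M,\vb V_w)$.
\end{proof}

\section{The characteristic ring}
\subsection{Open subsets of the model}
The basis $\tau_w$ is the same for all geometries, so we can identify it by testing it on flat ones.
For an open subset of $X$, the characteristic map is restriction.

\begin{lemma}\label{lemma:open}
For each Schubert union $Y$, the kernel of $H^*(X,\CC)\to\bigoplus_pH^{p,p}(U_Y)$ is spanned by the $\sigma_w$ with $w\notin W_Y$.
\end{lemma}
\begin{proof}
In Dolbeault cohomology, $\sigma_w$ is represented by the current of integration over $X^w$, which vanishes on $U_Y$ if $w\notin W_Y$.
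If $v\in W_Y$ has length $p$, then $X_v$ is a compact subvariety of $U_Y$, so integration over $X_v$ is defined on $H^{p,p}(U_Y)$.
By (S1), it recovers the coefficient of $\sigma_v$ in any class restricted from $X$.
\end{proof}

\begin{lemma}\label{lemma:match}
There is a length preserving permutation $w\mapsto w'$ of $W^P$ so that $\sigma_w$ is a nonzero multiple of $\tau_{w'}$.
\end{lemma}
\begin{proof}
Degree zero is clear, so suppose that $p=\ell(w)>0$.
Let $Y$ be the union of the $X_v$ with $v\not\ge w$.
By Lemma~\ref{lemma:open}, the kernel of $H^{2p}(X,\CC)\to H^{p,p}(U_Y)$ is the line $\CC\sigma_w$.
By Proposition~\ref{prop:split}, this kernel is spanned by a subset of the basis $\{\tau_v\}$.
So $\CC\sigma_w=\CC\tau_{w'}$ for some $w'$.
Distinct Schubert classes span distinct lines, so $w\mapsto w'$ is injective.
\end{proof}

\subsection{Classification}
\begin{theorem}\label{thm:main}
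Let $(X,G)$ be a flag variety.
\begin{enumerate}
\item
For every holomorphic $(X,G)$-geometry on a connected complex manifold $M$, there is a unique Schubert union $Y=Y_M\subseteq X$ so that, for all $\alpha\in H^*(X,\CC)$,
\[
\alpha(M)=0\text{ in Dolbeault cohomology}
\quad\text{if and only if}\quad
\alpha|_Y=0\text{ in }H^*(Y,\CC).
\]
So the characteristic ring is isomorphic to $H^*(Y,\CC)$, by an isomorphism matching up Chern classes, and those $\sigma_w(M)$ which are not zero form a basis of it.
\item
Every Schubert union $Y$ arises in this way, from the flat geometry on $U_Y$.
\item
Let $V$ be a direct sum of irreducible $P$-modules and $\alpha\in H^q(P,V)$.
Then $\alpha(M)=0$ if and only if $\alpha(U_Y)=0$, where $Y=Y_M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J\subset H^*(X,\CC)$ be the kernel of the characteristic map, a graded ideal not containing $1$.
By Proposition~\ref{prop:split} and Lemma~\ref{lemma:match}, $J$ is spanned by Schubert classes.
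Suppose that $\sigma_w\in J$ and $w\le v$.
Then $J$ contains $\sigma_wc_1(X)^{\ell(v)-\ell(w)}$, in which $\sigma_v$ has a positive coefficient, by (S1) and (S2).
So $\sigma_v\in J$.
Hence $\{w:\sigma_w\notin J\}$ equals $W_Y$ for a unique Schubert union $Y$, and $J$ is the kernel of restriction to $Y$.
This proves (1), while (2) is Lemma~\ref{lemma:open}.

For (3), we can assume that $V$ is irreducible and $\alpha\ne0$.
By Theorems~\ref{thm:transfer} and~\ref{thm:Kostant}, $\alpha$ is then a nonzero multiple of $\xi_{w'}$ for some $w$.
By Proposition~\ref{prop:split} and Lemma~\ref{lemma:match}, $\alpha$ vanishes on a geometry exactly when $\sigma_w$ does.
On both $M$ and $U_Y$, this happens exactly when $w\notin W_Y$.
\end{proof}

If $\fg_+$ is abelian, as for projective, conformal and Grassmannian geometries, then $G_+$ acts trivially on $\Lambda^k\otimes V$ for every $G_0$-module $V$.
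So in that case part (3) settles all of the bundle valued relations in the Atiyah class of $E/G_+$, the class studied in \cite{McKay:2022}.

\begin{corollary}\label{cor:nilpotent}
For any holomorphic parabolic geometry, $\dim Y_M$ is the largest $k$ with $c_1(M)^k\ne0$.
If $c_1(M)^k=0$, then every homogeneous polynomial of degree $k$ or more in the Chern classes of associated vector bundles vanishes, where $c_j$ has degree $j$.
\end{corollary}
\begin{proof}
By (S2), every Schubert class of degree $k$ appears in $c_1(X)^k$.
\end{proof}

\begin{corollary}
If $M$ is compact and K\"ahler, the Chern classes of the associated vector bundles generate a subalgebra of $H^*(M,\CC)$ isomorphic to $H^*(Y_M,\CC)$.
\end{corollary}
\begin{proof}
Chern forms of Hermitian metrics represent both the Dolbeault and the de~Rham classes, and a closed $(p,p)$-form on $M$ is $d$-exact if and only if it is $\bar\partial$-exact.
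\end{proof}

\begin{remark}
The relations of the model use only the holomorphic connection on $E\times^PG$; they survive pullback by any holomorphic map.
Theorem~\ref{thm:main} does not: on the diagonal of $\PP^1\times\PP^1$, the two Schubert classes of degree one are equal and nonzero.
The additional information comes from the soldering, through the vector fields $v_E$.
\end{remark}

\section{Example: Grassmannian geometries}
Let $X=\Gr_p\CC^{p+q}$ with $p,q\ge2$, with universal subbundle $S$ and quotient bundle $Q$.
The Schubert classes of degree two are $\sigma_2=c_2(Q)$ and $\sigma_{11}=c_2(S)$, with $\sigma_1^2=\sigma_2+\sigma_{11}$ and $2\ch_2(S^*)=\sigma_2-\sigma_{11}=-2\ch_2(Q)$.
So the Chern classes of $TX=S^*\otimes Q$ satisfy
\begin{align*}
c_1^2&=(p+q)^2(\sigma_2+\sigma_{11}),\\
c_1^2-2c_2&=(2+q-p)\sigma_2+(2+p-q)\sigma_{11}.
\end{align*}
If $p\ne q$, the classes $c_1^2,c_2$ form a basis of $H^4(X,\CC)$, so the model imposes no relation between them.
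But by Theorem~\ref{thm:main}, they can become dependent on $M$ only through the vanishing of $\sigma_2(M)$ or of $\sigma_{11}(M)$.
Hence:

\begin{theorem}
Suppose that a complex manifold has a holomorphic geometry modelled on $\Gr_p\CC^{p+q}$, with $2\le p<q$, and that its classes $c_1^2$ and $c_2$ are linearly dependent.
Then, for some choice of sign,
\[
(p+q)^2(c_1^2-2c_2)=\bigl(2\pm(q-p)\bigr)c_1^2.
\]
In particular, if $c_2=0$ then $c_1^2=0$, and the characteristic ring vanishes in all degrees above one.
\end{theorem}

Both signs occur on compact manifolds with $c_1^2\ne0$, by Theorem~\ref{thm:compact} below, since a surface in $X$ misses its general translate when $pq>4$.

\begin{example}
Let $M$ be the product of a compact complex surface $\Sigma$ and a complex torus of dimension $4$.
Its Chern monomials vanish in degrees above two, so its Chern classes satisfy every relation among the Chern classes of $\Gr_2\CC^5$.
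Nevertheless $M$ has no holomorphic geometry with that model, unless $25c_2(\Sigma)=11c_1(\Sigma)^2$ or $25c_2(\Sigma)=12c_1(\Sigma)^2$.
\end{example}

\section{Example: second order ordinary differential equations}
A scalar second order ordinary differential equation determines a geometry on its $3$-dimensional phase space, modelled on the variety $X\subset\PP^2\times\PP^{2*}$ of pointed lines \cite{Cap/Slovak}.
Let $x,y$ be the two hyperplane classes.
The Schubert classes are $1,x,y,x^2,y^2,x^2y$, and $xy=x^2+y^2$.
The fibers of the two projections give line fields, with Chern classes $2y-x$ and $2x-y$, so there are two corresponding line fields on every $(X,G)$-geometry.
Listing the Schubert unions, we find:

\begin{theorem}
The ideals of relations of holomorphic geometries with this model are precisely
\[
0,\quad(x^2y),\quad(x^2),\quad(y^2),\quad(x^2,y^2),\quad(x),\quad(y),\quad(x,y).
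\]
In particular, if either line field has a holomorphic connection, then all Chern classes of positive degree of all associated vector bundles vanish.
\end{theorem}

\begin{example}
Dolbeault cohomology cannot in general be replaced by de~Rham cohomology.
Let $M\subset X$ be the complement of a smooth divisor in the ample class $x+y$.
By the Gysin sequence, the kernel of $H^2(X,\CC)\to H^2(M,\CC)$ is spanned by $x+y$, so contains no Schubert class.
\end{example}

\section{Compact examples}
\subsection{Hirzebruch proportionality}
McKay \cite{McKay:2022} extends the proportionality theorem of Hirzebruch \cite{Hirzebruch} to compact parabolic geometries.
As in Hirzebruch's work, the constant is the arithmetic genus.
When it is not zero, Theorem~\ref{thm:transfer} has a converse, in all associated bundles.

\begin{theorem}\label{thm:Hirzebruch}
For a holomorphic parabolic geometry on $M$, the following are equivalent:
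\begin{enumerate}
\item $Y_M=X$,
\item $M$ is compact and $\chi(M,\mathcal O)\ne0$,
\item the characteristic map $H^q(X,\vb V)^G\to H^q(M,\vb V)$ is injective for all $q$ and all $P$-modules $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n=\dim X$.
Since $\chi(X,\mathcal O)=1$, the Todd class $\td_n$ of $X$ is the class of a point, so (1) says that $\td_n(M)\ne0$.
If $M$ is not compact, then $H^n(M,\Omega^n)=0$ \cite{Siu}.
If $M$ is compact, integration identifies $H^n(M,\Omega^n)$ with $\CC$, and $\int_M\td_n(M)=\chi(M,\mathcal O)$ by the Hirzebruch--Riemann--Roch theorem.
So (1) and (2) are equivalent.
Clearly (3) implies (1).

Assume (1) and let $0\ne\alpha\in H^q(X,\vb V)^G$.
By Serre duality on $X$ and complete reducibility of $G$-modules, there is $\beta\in H^{n-q}(X,\vb V^*\otimes\Omega^n)^G$ whose contracted cup product with $\alpha$ is $\td_n$.
Then $\alpha(M)\beta(M)=\td_n(M)\ne0$.
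\end{proof}

\subsection{Quotients by cyclic groups}
The manifolds in the next proof are analogues of Hopf manifolds.
The idea of forming compact quotients by deleting an attracting and a repelling subvariety is well established \cite{BB/Sommese,Dumas/Sanders,KLP,Miebach/Oeljeklaus}; our contribution is the characteristic ring.

\begin{theorem}\label{thm:compact}
Suppose that a Schubert union $Y\subset X$ is disjoint from some translate $gY$, $g\in G$.
Then $Y=Y_M$ for a flat $(X,G)$-geometry on a compact connected complex manifold $M$.
\end{theorem}
\begin{proof}
Let $U:=X-(Y\cup Y')$.
The conditions $gY\cap Y=\emptyset$ and $gY\cap Y'=\emptyset$ each define a nonempty Zariski open subset of $G$, so we can choose $g$ with $gY\subset U$.
In particular $U$ is nonempty, and it is connected, being Zariski open.

Pick $A$ in the Lie algebra of $T$ on which all positive roots are real and positive.
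The elements $\varphi_t:=e^{tA}$ preserve $Y$, $Y'$ and $U$.
Let $N$ and $N^-$ be the unipotent radicals of $B$ and $B^-$.
Conjugation by $\varphi_t$ shrinks compact subsets of $N^-$ to $1$ as $t\to\infty$, and those of $N$ as $t\to-\infty$.
Let $\Gamma:=\{\varphi_k:k\in\mathbb Z\}$.

\emph{The quotient is a compact manifold.}
Every point of $U_Y$ is $ux_w$ for some $u\in N^-$ and $w\in W_Y$.
Multiplication $N^-\times B\to G$ is an open map.
So if $C$ is a compact neighbourhood of $u$ in $N^-$, then $CY\supseteq CBx_w$ is a neighbourhood of $ux_w$.
Hence each compact set $K\subset U_Y$ lies in $CY$ for some compact $C\subset N^-$, and
\[
\varphi_tK\subseteq(\varphi_tC\varphi_t^{-1})Y
\]
lies in any given neighbourhood of $Y$, for all large $t$.
If $K\subset U$, we can take that neighbourhood to be $X-K$.
So $\Gamma$ acts properly discontinuously on $U$, and freely because it has no torsion.
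Let $M:=\Gamma\backslash U$, with its flat geometry.

Pick a closed neighbourhood $F$ of $Y$ disjoint from $Y'$; its boundary $\partial F$ is a compact subset of $U$.
If $x\in U$, then $\varphi_tx\in F$ for large $t$.
On the other hand $x\in Nx_w$ for some $w\notin W_Y$, so $\varphi_tx\to x_w\in Y'$ as $t\to-\infty$.
Therefore the path $\varphi_tx$ meets $\partial F$.
So the compact set $\bigcup_{0\le t\le1}\varphi_t\partial F$ maps onto $M$.

\emph{If $w\in W_Y$ then $\sigma_w(M)\ne0$.}
Indeed its pullback to $U$ has integral $1$ over the compact subvariety $gX_w\subset U$.

\emph{If $w\notin W_Y$ then $\sigma_w(M)=0$.}
The pullback to $U$ vanishes, but we have to descend this vanishing to $M$.
Let $p=\ell(w)$.
Write $H^*_\Gamma$ for the cohomology of $\Gamma$-equivariant sheaves, the derived functor of invariant sections \cite{Grothendieck} chapter V.
Since $\Gamma\cong\mathbb Z$, there is an exact sequence
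\[
H^{p-1}(X,\Omega^p)\to H^p_\Gamma(X,\Omega^p)\to H^p(X,\Omega^p),
\]
whose first term vanishes by (S1).
An invariant global $p$-cocycle in any equivariant resolution of $\Omega^p$ defines a class in the middle term.
We have two such cocycles: a group cocycle representing $\sigma_w$, in the resolution $\sC^\bullet(\Lambda^p)$, and the current of integration over the $\Gamma$-invariant variety $X^w$, in the Dolbeault resolution by currents.
Both map to $\sigma_w\in H^p(X,\Omega^p)$, so they have the same equivariant class.
Restrict this class to $H^p_\Gamma(U,\Omega^p)=H^p(M,\Omega^p)$.
The first cocycle gives $\sigma_w(M)$, by definition of the characteristic map.
The second gives zero, as $X^w\subseteq Y'$ misses $U$.
\end{proof}

\begin{corollary}
The characteristic rings of holomorphic parabolic geometries on compact connected complex manifolds, as the model varies, are precisely the cohomology rings of Schubert unions.
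\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:main}.
Conversely, for any Schubert union $Y\subseteq X$, Theorem~\ref{thm:compact} applies to $Y\times\{\text{point}\}\subset X\times\PP^1$.
\end{proof}

\section{Geometries with poles}
By a \emph{parabolic geometry with poles} we mean a principal $P$-bundle $E\to M$, with a Cartan connection over a dense open subset of $M$, whose vector fields $v_E$ extend holomorphically to all of $E$.
The poles of $\omega$ can have any order.
Let $\vb T:=E\times^P(\fg/\fp)$.
The fields $v_E$ map the sequence of bundles associated to \eqref{eq:sequence} into the Atiyah sequence, by the identity on $\ad_E$.
They induce maps $\vb T\to TM$ and $\Omega^p\to\Lambda^p\vb T^*$.

\begin{theorem}\label{thm:poles}
For each parabolic geometry with poles there is a unique Schubert union $Y$ so that a polynomial in the Chern classes of associated vector bundles maps to zero in $\bigoplus_pH^p(M,\Lambda^p\vb T^*)$ if and only if it vanishes on $Y$.
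\end{theorem}
\begin{proof}
The characteristic map is defined for any principal $P$-bundle, and the bundle associated to $\Lambda^p$ is now $\Lambda^p\vb T^*$.
The sequence associated to \eqref{eq:sequence} is the pullback of the Atiyah sequence by $\vb T\to TM$, so $a(M)$ is the image of the Atiyah class of $E$.
Hence the characteristic map takes Chern classes on $X$ to the images of the Chern classes on $M$.
Equations \eqref{eq:fields} hold on all of $E$ by continuity, and Lemmas~\ref{lemma:killed}--\ref{lemma:nonresonant} and Proposition~\ref{prop:split} use nothing else about $\omega$.
Lemma~\ref{lemma:match} concerns only the model.
So the proof of Theorem~\ref{thm:main}(1) applies unchanged.
\end{proof}

The hypothesis of the next corollary describes a nondegenerate kind of logarithmic Cartan geometry; compare \cite{BDM}.

\begin{corollary}
Let $D$ be a simple normal crossing divisor in a smooth projective variety $M$.
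Suppose that $M$ has a parabolic geometry with poles for which $\vb T\to TM$ is an isomorphism onto $TM(-\log D)$.
Then the Chern classes of the associated vector bundles generate a subalgebra of $H^*(M-D,\CC)$ isomorphic to the cohomology ring of a Schubert union.
\end{corollary}
\begin{proof}
We use the mixed Hodge structure on $H^{2p}(M-D,\CC)$ \cite{Deligne} \S3.2.
Its Hodge filtration has $F^p/F^{p+1}=H^p(M,\Omega^p(\log D))$, and the image $W_{2p}$ of $H^{2p}(M,\CC)$ is pure of weight $2p$.
A homogeneous Chern polynomial of degree $p$ restricts to an element of $F^p\cap\bar F^p\cap W_{2p}$.
Since $F^{p+1}\cap\bar F^p\cap W_{2p}=0$, this element vanishes if and only if its image in $H^p(M,\Omega^p(\log D))$ does.
Apply Theorem~\ref{thm:poles}.
\end{proof}

For locally symmetric varieties, Franke described the kernel of the map from the cohomology of the compact dual by automorphic methods; see \cite{Speh/Venkataramana} for computations.

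\section{Conclusion}
The Dolbeault Chern class relations of a holomorphic parabolic geometry are decided by one invariant $Y_M$, which takes finitely many values, and all of the values occur.
If $H^*(X,\CC)$ has a single generator, as for projective connections, every graded ideal is spanned by Schubert classes, so Theorem~\ref{thm:main}(1) adds no constraint; as soon as some Betti number of $X$ exceeds one, it excludes all but finitely many of infinitely many ideals.

We have not determined which $Y$ occur on compact manifolds with a \emph{fixed} model.
Not all do: a compact surface with a holomorphic projective connection is $\PP^2$, is a ball quotient, or has a holomorphic affine connection \cite{Kobayashi/Ochiai}, so its $Y_M$ is never a line.
Nor have we classified the Chern--Simons invariants of \cite{McKay:2022}, or the relations with values in arbitrary $P$-modules when $Y_M\ne X$.

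\end{document}
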